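# Throughput optimality and overload behavior of dynamical flow networks without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Como, Lovisari, and Savla proved that single-commodity dynamical flow networks are throughput optimal under monotone distributed routing. We show that monotonicity can be dropped. Every distributed routing policy is throughput optimal, for any mixture of finite and infinite buffers. Below capacity, all trajectories enter a fixed compact set. A buffer fills in finite time exactly when some violated cut has only finite buffers on its origin side. Otherwise, the throughput equals the maximum flow, and the congested links at every limit point are described by a cut of maximal excess inflow. Every set of links that this description allows occurs under some policy, and the boundary conditions defining a distributed policy cannot be weakened. The proofs use a piecewise linear Lyapunov function with widely separated thresholds.

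## I. Introduction

A routing policy for a large infrastructure network should use only local measurements and still exploit all the available capacity. Guarantees of this kind often require the closed-loop system to be monotone. This property is fragile: it is lost if the outflow of a link decreases over some range of its density, and delayed measurements can also destroy it.

We consider the dynamical flow networks of Como, Lovisari, and Savla [1]. Their *distributed routing policies* satisfy two boundary conditions: a congested link sends at capacity, and it receives nothing, unless all the links seen by the local rule are congested. The main theorem of [1] assumes in addition that the policy is *monotone*. It states that no buffer fills in finite time if every cut has spare capacity, and that the origin side of some cut gets congested if a cut constraint is violated. Under *strong* monotonicity it also gives a globally attractive equilibrium below capacity, and congestion at critical load.

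Our main result is that the boundary conditions alone determine the throughput and the location of congestion. For every distributed policy we prove ultimate boundedness below capacity, give an exact criterion for finite-time overflow, and characterize the congested links at all limit points. We also show that each admissible congested set occurs, and that any local rule violating a boundary condition destabilizes some network with spare capacity. At critical load, a non-saturation condition replaces strong monotonicity. Convergence to an equilibrium is the one conclusion of [1, Theorem 1] that is lost, as periodic orbits can occur.

Later work developed the monotone theory further [2]–[4], using order preservation and $l_1$-nonexpansiveness. Sufficient conditions for local policies in a related model with finite buffers are given in [5]. In queueing networks, back-pressure is throughput optimal [6], and its overload response is studied in [7]. Naghshvar, Zhuang, and Javidi [8] obtain a large class of throughput optimal priority policies by grouping queues according to size. They stress that stability is decided where some queues are much longer than others. Their results concern infinite buffers below capacity.

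We borrow two ideas. The first is the mass balance on congested links from [1, Lemmas 3 and 4], applied there to trajectories already known to converge. The second is to bound the mass of every set of queues in terms of its cardinality. It comes from the adversarial analysis of local balancing by Anshelevich, Kempe, and Kleinberg [9]; see also [10]. We adapt such bounds to arbitrarily slow responses and to mixed buffers, and handle overload by taking the difference of two convex functions built from them.

Sec. II gives an example, and Sec. III defines the model. The results are stated in Sec. IV and proved in Sec. V. Sec. VI lists remaining questions.

For a vector $x$ and a set $A$ of indices, we write $x_A:=\sum_{i\in A}x_i$. We put $r^+:=\max\{r,0\}$. The interval $[0,+\infty]$ has its usual compact topology. A network $\mathcal G=(\mathcal V,\mathcal E,C)$ is a finite directed multigraph without self-loops, with $n:=|\mathcal E|$ links and capacities $C_e\in(0,\infty)$. Link $e$ has tail $\sigma_e$ and head $\tau_e$.

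## II. A motivating example

Take two links in series, with capacities $2$, infinite buffers, and unit inflow:
$$\dot\rho_1=1-f(\rho),\qquad \dot\rho_2=f(\rho)-\min\{\rho_2,2\}.$$
Let $\chi$ be smooth, $[0,1]$-valued, supported in $[3/4,5/4]^2$, and equal to $1$ near $(1,1)$. Put
$$f(\rho)=\chi(\rho)(\rho_1+2\rho_2-2)+(1-\chi(\rho))\frac{2(1-e^{-\rho_1})e^{-\rho_2}}{e^{-\rho_1}+e^{-\rho_2}}.$$
This is a distributed routing policy. Near $(1,1)$, the deviation $y=\rho-(1,1)$ satisfies $\dot y_1=-y_1-2y_2$ and $\dot y_2=y_1+y_2$. The eigenvalues are $\pm i$, so the equilibrium is surrounded by periodic orbits. Arguments that start from the limit of a trajectory therefore do not apply.

Nevertheless, for $\theta_1\gg\theta_2\gg1$, the pentagon
$$0\le\rho_1\le\theta_1,\qquad 0\le\rho_2\le\theta_1,\qquad \rho_1+\rho_2\le\theta_1+\theta_2$$
is invariant. On the side $\rho_1=\theta_1$ we have $\rho_2\le\theta_2$, so $f\approx2$ and $\dot\rho_1\approx-1$. On the side $\rho_2=\theta_1$ we have $f\approx0$ and $\dot\rho_2\approx-2$. On the slanted side $\rho_2\ge\theta_2$, so $\dot\rho_1+\dot\rho_2=-1$. Only the limits of $f$ as one density diverges were used. Sec. V extends this construction to every network.

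## III. Dynamical flow networks with distributed routing

Let $\mathcal E_v^+$ be the set of links with tail $v$. The *destinations* are the nodes in $\mathcal D:=\{v:\mathcal E_v^+=\emptyset\}$. Given inflows $\lambda\in\mathbb R_+^{\mathcal V\setminus\mathcal D}$, the *origins* are the nodes in $\mathcal O:=\{v:\lambda_v>0\}$. As in [1], we assume throughout that every node can be reached from an origin and can reach a destination.

For $U\subseteq\mathcal V\setminus\mathcal D$, let $\mathcal E_U^+$ be the set of links with tail in $U$. Let $\partial_U^+$ and $\partial_U^-$ be the sets of links leaving and entering $U$, and put $C_U:=\sum_{e\in\partial_U^+}C_e$. A nonempty such $U$ is a *cut*.

Each link has a buffer capacity $B_e\in(0,+\infty]$. The state space and its compactification are
$$\mathcal R:=\prod_{e}[0,B_e),\qquad \overline{\mathcal R}:=\prod_e[0,B_e].$$
The *congested set* of $x\in\overline{\mathcal R}$ is $\mathcal B(x):=\{e:x_e=B_e\}$.

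Each origin $v$ is fed by an *entry link* $e_v\notin\mathcal E$ with head $v$. Links with head in $\mathcal D$ are *exit links*. A *sender* is a link of $\mathcal E$ or an entry link. For a sender $j$ put $\mathcal E_j^+:=\mathcal E_{\tau_j}^+$, and let

- $\mathcal E_j:=\mathcal E_j^+\cup\{j\}$ and $c_j:=C_j$ if $j\in\mathcal E$;
- $\mathcal E_j:=\mathcal E_j^+$ and $c_j:=\lambda_v$ if $j=e_v$.

Let $\mathcal R_j^\bullet$ be the box $\prod_{k\in\mathcal E_j}[0,B_k]$, with the corner $(B_k)_k$ removed unless $j$ is an exit link.

A *local rule* for $j$ consists of nonnegative continuous functions $f_j^{\rm out}$ and $f_{j\to k}$, $k\in\mathcal E_j^+$, on $\mathcal R_j^\bullet$, which are Lipschitz near every point with finite entries. Unless $j$ is an exit link, $f_j^{\rm out}=\sum_kf_{j\to k}$. For an entry link, $f_j^{\rm out}\equiv c_j$. For $j\in\mathcal E$, we require $f_j^{\rm out}\le C_j$, and $f_j^{\rm out}(x)=0$ when $x_j=0$.

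**Definition 1.** A *distributed routing policy* is a family of local rules, one for each sender, such that for all $x\in\mathcal R_j^\bullet$,
$$j\in\mathcal E,\ x_j=B_j\quad\Longrightarrow\quad f_j^{\rm out}(x)=C_j,\tag{B1}$$
$$k\in\mathcal E_j^+,\ x_k=B_k\quad\Longrightarrow\quad f_{j\to k}(x)=0.\tag{B2}$$

This is [1, Definition 1], with the conventions needed in its proofs and examples made explicit. Rules are continuous at infinite densities, (B1) applies to exit links, and Lipschitz continuity is local.

Evaluating each rule on the relevant entries of $\rho$, the dynamics is
$$\dot\rho_e=\phi_e(\rho):=\sum_{j:\,e\in\mathcal E_j^+}f_{j\to e}(\rho)-f_e^{\rm out}(\rho),\qquad e\in\mathcal E.\tag{1}$$
The field $\phi$ is bounded and locally Lipschitz, and it preserves nonnegativity. For $\rho^\circ\in\mathcal R$, let $[0,\kappa(\rho^\circ))$ be the maximal interval on which the solution from $\rho^\circ$ exists in $\mathcal R$. If $\kappa(\rho^\circ)=\infty$, let $\Omega(\rho^\circ)$ be the nonempty compact set of its limit points in $\overline{\mathcal R}$ as $t\to\infty$.

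Following [1], a policy is *monotone* if, almost everywhere,
$$\frac{\partial f_{j\to k}}{\partial x_i}\ge0\ \ (i\in\mathcal E_j\setminus\{k\}),\qquad \frac{\partial f_j^{\rm out}}{\partial x_j}\ge0\ \ (j\in\mathcal E),\qquad\frac{\partial f_j^{\rm out}}{\partial x_k}\le0\ \ (j\in\mathcal E,\ k\in\mathcal E_j^+).$$
It is *strongly monotone* if these inequalities are strict. The next condition involves no derivatives.

**Definition 2.** A distributed routing policy is *strict* if, for every sender $j$ and every $x\in\mathcal R_j^\bullet$:

- (S1) $f_j^{\rm out}(x)<C_j$ whenever $j\in\mathcal E$, $x_j<B_j$, and all entries of $x$ are positive;
- (S2) $\sum_{k\in Z}f_{j\to k}(x)>0$ for every nonempty $Z\subseteq\mathcal E_j^+$ such that $x_k<B_k$ on $Z$ and $x_i>0$ on $\mathcal E_j\setminus Z$.

Strongly monotone policies are strict (Lemma 5).

**Example 1** (cf. [1, Example 1]). Put $\psi_e:=x_e/B_e$ if $B_e<\infty$, and $\psi_e:=1-e^{-x_e}$ otherwise. Put $\psi_j:=1$ for entry links. Let $f_j^{\rm out}=C_j\psi_j$ for exit links, and for the other senders let
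$$f_{j\to k}=c_j\psi_j\frac{1-\psi_k}{\sum_{i\in\mathcal E_j}(1-\psi_i)}.$$
This is a strict distributed routing policy.

## IV. Main results

Let $\Delta$ be the maximum of $\lambda_U-C_U$ over all cuts. Define
$$\mathcal M:=\{U\subseteq\mathcal V\setminus\mathcal D:\lambda_U-C_U=\Delta^+\},$$
$$\mathcal H:=\{H\subseteq\mathcal E:\ \mathcal E_U^+\subseteq H\subseteq\mathcal E_U^+\cup\partial_U^-\text{ for some }U\in\mathcal M\}.$$
The empty set belongs to $\mathcal M$ exactly when $\Delta\le0$. Since cut capacity is submodular, $\mathcal M$ has a smallest member $U_*$ and a largest member $U^*$. The smallest and largest members of $\mathcal H$ are thus
$$H_*:=\mathcal E_{U_*}^+,\qquad H^*:=\mathcal E_{U^*}^+\cup\partial_{U^*}^-.$$
Call $U$ an *overflow cut* if $\lambda_U>C_U$ and $B_e<\infty$ for all $e\in\mathcal E_U^+$. None of these objects depends on the policy.

**Theorem 1.** *Let $f$ be any distributed routing policy, with arbitrary buffer capacities in $(0,+\infty]$.*

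*(i) If $\Delta<0$, there are a compact, convex, forward invariant set $\mathcal K\subset\mathcal R$ and a constant $c$ such that every solution is global and lies in $\mathcal K$ for all $t\ge c\|\rho^\circ\|_1$. The set $\mathcal K$ contains an equilibrium.*

*(ii) If an overflow cut exists, then for every $\rho^\circ$ we have $\kappa(\rho^\circ)<\infty$, and there is an overflow cut $S$ such that $\rho_e(t)\to B_e$ as $t\uparrow\kappa(\rho^\circ)$ for all $e\in\mathcal E_S^+$.*

*(iii) If no overflow cut exists, then for every $\rho^\circ$ we have $\kappa(\rho^\circ)=\infty$, and*
$$\mathcal B(x)\in\mathcal H\ \text{ for all }x\in\Omega(\rho^\circ),\qquad \lim_{t\to\infty}\frac{\|\rho(t)\|_1}{t}=\Delta^+.\tag{2}$$
*In particular, $\rho_e(t)\to B_e$ for $e\in H_*$, and $\limsup_t\rho_e(t)<B_e$ for $e\notin H^*$.*

By mass conservation, (2) says that the time-averaged flow into the destinations tends to $\lambda_{\mathcal O}-\Delta^+$. By the max-flow min-cut theorem, this is the largest flow that can be delivered when each origin $v$ supplies at most $\lambda_v$.

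If $\Delta>0$, then $U_*$ is a cut. Thus everything that [1, Theorem 1] asserts for monotone policies holds for all policies. The growth rate in (2) was obtained in [1, Proposition 2] for strongly monotone policies and infinite buffers.

### A. Critical load and strict routing

**Proposition 1.** *If $f$ is strict and no overflow cut exists, then $\mathcal B(x)=H^*$ for all $\rho^\circ\in\mathcal R$ and $x\in\Omega(\rho^\circ)$.*

If $\Delta=0$, there is no overflow cut and $U^*$ is a cut. So the critical case of [1, Theorem 1(ii)] holds for all strict policies. Proposition 1 also settles the behavior of the links in $\partial_{U^*}^-$, which [1, Proposition 2] leaves undetermined.

### B. Sharpness

Neither the conclusion nor the hypothesis of Theorem 1 can be improved, in the following senses.

**Proposition 2.** *Suppose that no overflow cut exists. For every $H\in\mathcal H$ there is a distributed routing policy such that $\mathcal B(x)=H$ for all $x\in\Omega(\mathbf 0)$.*

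**Proposition 3.** *Suppose that a local rule violates (B1) or (B2). Then there is a network with $\Delta<0$ in which one sender uses this rule, all other rules satisfy (B1) and (B2), and the following holds. For some link $h$, some $\delta>0$, and a nonempty open set of initial conditions, $\dot\rho_h(t)\ge\delta$ for all $t<\kappa(\rho^\circ)$.*

Thus (B1) and (B2) characterize the local rules that are stabilizing, alongside other distributed rules, in every network with spare capacity.

### C. Convergence under monotone routing

Sec. II shows that trajectories need not converge. Monotonicity restores convergence at every load.

**Proposition 4.** *If $f$ is monotone, every solution converges in $\overline{\mathcal R}$ as $t\uparrow\kappa(\rho^\circ)$. If $\Delta<0$, the limit is an equilibrium in $\mathcal R$.*

For bounded trajectories this is essentially a consequence of the work of Akcoglu and Krengel [11]. The additional point is that the bounded densities converge even when others diverge.

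### D. Fluctuations and delays

**Proposition 5.** *Let $f$ be a distributed routing policy and let all buffers be infinite. For each sender $j$, let $\alpha_j\ge0$ be bounded and measurable, with $T^{-1}\int_t^{t+T}\alpha_j\to1$ as $T\to\infty$, uniformly in $t$. Let $\rho:[0,\infty)\to\mathbb R_+^{\mathcal E}$ be a locally absolutely continuous solution of (1), modified as follows. The flows of sender $j$ are multiplied by $\alpha_j(t)$ and evaluated at a measurable $\hat\rho^j(t)\in\mathbb R_+^{\mathcal E_j}$ that stays within a bounded distance of $(\rho_k(t))_{k\in\mathcal E_j}$. Then both conclusions in (2) hold for $\rho$.*

This covers periodic inflows and capacities, bounded measurement errors, and bounded delays. Long-run averages alone, as used in [1, Remark 4], do not ensure boundedness. A counterexample is a single link fed by increasingly long but sufficiently rare bursts above its capacity.

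## V. Proofs

We first compute the drift of the mass on a set of links. We then build a function that always selects a set of links far more congested than the others.

### A. Mass balance on sets of links

For $H\subseteq\mathcal E$, put
$$S(H):=\{v\in\mathcal V\setminus\mathcal D:\mathcal E_v^+\subseteq H\},\qquad g(H):=\lambda_{S(H)}-\sum_{e\in H:\ \tau_e\notin S(H)}C_e.$$
Let $J_H$ consist of the entry links and links of $H$ whose head lies in $S(H)$. These are exactly the senders whose rules are undefined at points with congested set $H$.

**Lemma 1.** *On $\mathcal R$ we have $\phi_H=g(H)+s_H$, where*
$$s_H:=\sum_{j\notin J_H}\ \sum_{k\in\mathcal E_j^+\cap H}f_{j\to k}+\sum_{e\in H\setminus J_H}(C_e-f_e^{\rm out})\tag{3}$$
*is a sum of nonnegative terms. If $\mathcal B(x)=H$, then $s_H$ is defined and continuous near $x$, and $s_H(x)=0$. If $x$ also has finite entries, then $s_H$ is Lipschitz near $x$.*

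*Proof.* A sender in $J_H$ sends all its flow into $H$. It contributes $\lambda_v$ to $\phi_H$ if it is the entry link $e_v$, and $0$ otherwise. Any other sender $j$ contributes its flow into $H$, minus $f_j^{\rm out}$ if $j\in H$. This gives the identity. All rules in (3) are defined near $x$, and each term vanishes at $x$ by (B2) or (B1). ∎

**Lemma 2.** *The maximum of $g$ is $\Delta^+$, and its set of maximizers is $\mathcal H$. The family $\mathcal H$ is closed under unions and intersections. For $H\in\mathcal H$, one may take $U=S(H)$ in the definition of $\mathcal H$.*

*Proof.* With $S=S(H)$ we have $\mathcal E_S^+\subseteq H$, so
$$g(H)=\lambda_S-C_S-\sum_{e\in H:\ \sigma_e,\tau_e\notin S}C_e.\tag{4}$$
Hence $g(H)\le\Delta^+$, and equality forces $S\in\mathcal M$ and $H\subseteq\mathcal E_S^+\cup\partial_S^-$. Conversely, let $H\in\mathcal H$ correspond to $U\in\mathcal M$. Then $U\subseteq S(H)$, so
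$$g(H)\ge\lambda_U-\sum_{e\in H:\ \tau_e\notin U}C_e=\lambda_U-C_U=\Delta^+.$$
Finally,
$$g(H)=\sum_{v\in\mathcal O}\lambda_v\mathbf 1[\mathcal E_v^+\subseteq H]+\sum_{e:\ \tau_e\notin\mathcal D}C_e\mathbf 1[\mathcal E_e\subseteq H]-\sum_{e\in H}C_e.$$
Each indicator is supermodular in $H$. Thus $g(H\cup K)+g(H\cap K)\ge g(H)+g(K)$, which gives the closure properties. ∎

### B. Separating congested links

Define the *level* of link $e$ by $\ell_e:=\rho_e$ if $B_e=\infty$, and $\ell_e:=1/(B_e-\rho_e)$ otherwise. Thus $\ell_e\to\infty$ exactly when $\rho_e\to B_e$. Say that $H$ is *$(p,q)$-separated* at $\rho\in\mathcal R$ if
$$\ell_e\ge q\ \text{ for }e\in H,\qquad \ell_e\le p\ \text{ for }e\notin H.$$

**Lemma 3.** *For all $\varepsilon,p>0$ there is $q_\varepsilon(p)\ge p$ such that $s_H(\rho)\le\varepsilon$ whenever $H$ is $(p,q_\varepsilon(p))$-separated at $\rho$.*

*Proof.* Otherwise some fixed $H$ is $(p,q_i)$-separated at points $\rho^i$, with $q_i\to\infty$ and $s_H(\rho^i)>\varepsilon$. A subsequence converges to a point $x\in\overline{\mathcal R}$ with $\mathcal B(x)=H$. This contradicts Lemma 1. ∎

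**Lemma 4.** *Let $a>0$, and let $q:(0,\infty)\to(0,\infty)$ satisfy $q(p)\ge p$. There are $b\ge a$ and numbers $w(H)$, $H\subseteq\mathcal E$, with $w(\emptyset)=0$ and $w(\{e\})<B_e$, such that the following holds for every $\rho\in\mathcal R$. Every $H$ maximizing $\rho_H-w(H)$ is $(p,q(p))$-separated at $\rho$ for some $p\in[a,b]$.*

*Proof.* Put $N:=n+1$ and define a decreasing sequence by
$$\theta_{N^2}:=\max\{n,a\},\qquad \theta_m:=q(\theta_{m+1}+1)+1\quad(1\le m<N^2).$$
If $H$ has $k$ links with infinite buffers and $r$ with finite buffers, put
$$w(H):=\sum_{i=1}^k\theta_{iN}+\sum_{e\in H:\ B_e<\infty}B_e-\sum_{i=1}^r\frac1{\theta_{kN+i}}.$$
The last sum always lies in $[0,1]$. Clearly $w(\emptyset)=0$ and $w(\{e\})<B_e$.

Let $H$ be a maximizer and put $m:=kN+r<N^2$. Maximality gives $\rho_e\ge w(H)-w(H\setminus\{e\})$ for $e\in H$, and $\rho_e\le w(H\cup\{e\})-w(H)$ for $e\notin H$. There are four cases.

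- If $e\in H$ and $B_e<\infty$, then $\rho_e\ge B_e-1/\theta_m$, so $\ell_e\ge\theta_m$.
- If $e\in H$ and $B_e=\infty$, then $\ell_e\ge\theta_{kN}-1\ge\theta_m-1$.
- If $e\notin H$ and $B_e<\infty$, then $\rho_e\le B_e-1/\theta_{m+1}$, so $\ell_e\le\theta_{m+1}$.
- If $e\notin H$ and $B_e=\infty$, then $\ell_e\le\theta_{(k+1)N}+1\le\theta_{m+1}+1$.

Take $p:=\theta_{m+1}+1$ and $b:=\theta_1+1$. ∎

### C. Proof of Theorem 1

*Finite-time overflow.* If $U$ is an overflow cut, Lemma 1 shows that the mass on $\mathcal E_U^+$ grows at rate at least $g(\mathcal E_U^+)=\lambda_U-C_U>0$. These buffers are finite, so $\kappa(\rho^\circ)<\infty$.

Conversely, suppose that $\kappa(\rho^\circ)<\infty$. Since $\phi$ is bounded, $\rho(t)$ has a limit $x$ with finite entries, and $H:=\mathcal B(x)$ is nonempty. Put $d(t):=\sum_{e\in H}(B_e-\rho_e(t))>0$. Replacing the entries of $\rho(t)$ in $H$ by $B_e$ gives a zero of $s_H$. By the Lipschitz property in Lemma 1, there is $L$ with $s_H(\rho(t))\le Ld(t)$ for $t$ near $\kappa(\rho^\circ)$. Hence
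$$\dot d\ge-g(H)-Ld.$$
If $g(H)\le0$, then $d$ cannot tend to zero in finite time. So $g(H)>0$, and by (4), $S(H)$ is an overflow cut. This proves (ii), and global existence in (i) and (iii).

*The Lyapunov function.* Assume now that no overflow cut exists. By Lemma 2, there is $\gamma>0$ such that $g(H)\le\Delta^+-\gamma$ for all $H\notin\mathcal H$. Fix $0<\varepsilon\le\gamma/2$ and $a>0$. Apply Lemma 4 with $q=q_\varepsilon$, and put
$$V(t):=\max_{H\subseteq\mathcal E}\{\rho_H(t)-w(H)\},\qquad W(t):=\max_{H\in\mathcal H}\{\rho_H(t)-w(H)\}.\tag{5}$$
Both functions are Lipschitz, and $V\ge W$. Where a maximum of finitely many differentiable functions is differentiable, its derivative equals that of any function attaining the maximum. Lemmas 1–4 therefore give, for almost every $t$,
$$\dot V\le g(H)+\varepsilon,\qquad \dot W\ge\Delta^+,\tag{6}$$
where $H$ is any set attaining $V(t)$. If $V(t)>W(t)$, this set is not in $\mathcal H$, so $\dot V-\dot W\le-\gamma/2$. Consequently,
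$$V(t)-W(t)\le\big(V(0)-W(0)-\gamma t/2\big)^+.\tag{7}$$

*Part (iii).* By (7), for all large $t$ the value $V(t)$ is attained by some $H(t)\in\mathcal H$. Lemma 4 gives
$$\{e:\ell_e(t)>b\}\subseteq H(t)\subseteq\{e:\ell_e(t)\ge a\}.$$
Let $\rho(t_i)\to x$ with $t_i\to\infty$. Choose $a$ larger than the level at $x$ of every link outside $\mathcal B(x)$. For large $i$, both outer sets equal $\mathcal B(x)$ at time $t_i$. Hence $\mathcal B(x)\in\mathcal H$.

Next, $W(t)+\min_Hw(H)\le\|\rho(t)\|_1\le V(t)+w(\mathcal E)$. By (6), all limit points of $\|\rho(t)\|_1/t$ lie in $[\Delta^+,\Delta^++\varepsilon]$. Letting $\varepsilon\to0$ proves (2). The last assertion of (iii) follows from $H_*\subseteq\mathcal B(x)\subseteq H^*$ and compactness.

*Part (i).* Here $\mathcal H=\{\emptyset\}$, so $W\equiv0$. Let
$$\mathcal K:=\{\rho\in\mathbb R_+^{\mathcal E}:\rho_H\le w(H)\text{ for all }H\subseteq\mathcal E\}.$$
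This set is compact and convex, and it lies in $\mathcal R$ because $w(\{e\})<B_e$. By (7), it is forward invariant and is reached by time $2V(0)/\gamma$. In particular it is nonempty, so $w\ge0$ and $V(0)\le\|\rho^\circ\|_1$.

By Brouwer's theorem, the time-$1/i$ map has a fixed point $x^i\in\mathcal K$. The average of $\phi$ along the orbit of $x^i$ over $[0,1/i]$ is zero. Hence every accumulation point of $(x^i)$ is an equilibrium. ∎

### D. Proof of Proposition 1

We first verify that the proposition covers the policies considered in [1].

**Lemma 5.** *Every strongly monotone policy is strict.*

*Proof.* The coordinatewise monotonicity of the flows extends to $\mathcal R_j^\bullet$ by continuity. If (S1) fails at $x$, then $f_j^{\rm out}=C_j$ on the open box given by $x_j<y_j<B_j$ and $0<y_k<x_k$ for $k\ne j$. This contradicts $\partial f_j^{\rm out}/\partial x_j>0$.

The total flow from $j$ to $Z$ is nondecreasing in the entries outside $Z$. It is nonincreasing in the entries in $Z$, since it equals $f_j^{\rm out}$ minus the remaining flows. If (S2) fails at $x$, this flow therefore vanishes on the open box given by $x_k<y_k<B_k$ on $Z$ and $0<y_i<x_i$ off $Z$. This contradicts strong monotonicity unless $Z=\mathcal E_j$. In that case $j$ is an entry link, and the flow equals $c_j>0$. ∎

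Proposition 1 follows from Theorem 1(iii) and the next lemma with $H^\circ=H^*$.

**Lemma 6.** *Suppose that no overflow cut exists. Let $H^\circ\in\mathcal H$ and $\Omega=\Omega(\rho^\circ)$. Suppose that, at every $x\in\Omega$, (S1) holds for all $j\in H^\circ$, and (S2) holds whenever $Z\subseteq H^\circ$ or $x$ vanishes on $Z$. Then $H^\circ\subseteq\mathcal B(x)$ for all $x\in\Omega$.*

*Proof.* We use two observations about a nonempty set $P\subseteq\mathcal E$.

(a) *Some sender $j\notin P$ has $\mathcal E_j^+\cap P\ne\emptyset$.* Follow a path from an entry link to $P$, and take the predecessor of its first link in $P$.

(b) *If $x$ minimizes $x_P$ over $\Omega$ and $P\cap\mathcal B(x)=\emptyset$, then $\phi_P(x)\le0$.* Every rule involved in $\phi_P$ sees a link that is uncongested at $x$, so $\phi_P$ is defined and continuous near $x$. Suppose that $\phi_P\ge\delta>0$ on a neighborhood of $x$, and let $\rho(t_i)\to x$ with $t_i\to\infty$. Since $\phi$ is bounded, there is $r>0$ such that $\rho$ stays in this neighborhood on $[t_i-r,t_i]$ for all large $i$. Then $\liminf_t\rho_P(t)\le x_P-\delta r$, contradicting minimality.

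Every $x\in\Omega$ has positive entries. Otherwise let $P:=\{e:x_e=0\}$. No flow leaves $P$ at $x$, while positive flow enters it by (a) and (S2). This contradicts (b).

Put $A:=H^\circ\cap\bigcap_{x\in\Omega}\mathcal B(x)$. By Theorem 1 and Lemma 2, $A\in\mathcal H$. Suppose that $A\ne H^\circ$. Choose a minimal $H'\in\mathcal H$ with $A\subsetneq H'\subseteq H^\circ$, and put $P:=H'\setminus A$.

For each $x\in\Omega$, the set $\mathcal B(x)\cap H'$ belongs to $\mathcal H$, so it equals $A$ or $H'$. Thus either all links of $P$ are congested at $x$, or none is. The second alternative occurs somewhere in $\Omega$, by the definition of $A$. It therefore occurs at a minimizer $x$ of $x_P$. Fix this $x$, and put $H:=\mathcal B(x)$ and $K:=H\cup P=H\cup H'\in\mathcal H$.

Suppose that some $e\in P$ has $\tau_e\notin S(K)$. Since $g(K)=g(H)$, Lemma 1 gives
$$\phi_P=s_K-s_H\ge C_e-f_e^{\rm out}-s_H\quad\text{on }\mathcal R.$$
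Passing to the limit at $x$ and using (S1), we get $\phi_P(x)>0$.

Otherwise, the links of $P$ send flow only into $H\cup P$. By (B2), no flow leaves $P$ at $x$. By (a) and (S2), positive flow enters it, so again $\phi_P(x)>0$.

Both cases contradict (b). Hence $A=H^\circ$. ∎

### E. Proof of Proposition 2

Let $S:=S(H)\in\mathcal M$. Write $C(U,U')$ for the total capacity of the links from $U$ to $U'$. For $U\subseteq\mathcal V\setminus(S\cup\mathcal D)$, the inequality $\lambda_{S\cup U}-C_{S\cup U}\le\lambda_S-C_S$ reads
$$\lambda_U+C(S,U)\le C\big(U,\mathcal V\setminus(S\cup U)\big).$$
Put $z_e:=C_e$ on $\partial_S^+$, $z_e:=0$ on $\partial_S^-$, and $z_{e_v}:=\lambda_v$ for $v\in\mathcal O\setminus S$. By the max-flow min-cut theorem, we can choose $z_e\in[0,C_e]$ on the links with no endpoint in $S$ so that $z$ is conserved at each node outside $S\cup\mathcal D$.

For a non-exit sender $j\notin J_H$ and $k\in\mathcal E_j^+$, put $z_{jk}:=0$ if $z_j=0$. Otherwise $\tau_j\notin S$, and we put $z_{jk}:=z_jz_k/z_{\mathcal E_j^+}$. Since $\mathcal E_S^+\subseteq H\subseteq\mathcal E_S^+\cup\partial_S^-$,
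$$\sum_kz_{jk}=z_j,\qquad z_{jk}=0\ \ (k\in H),\qquad\sum_jz_{jk}=z_k\ \ (k\notin H).$$

For $e\notin H$, choose $b_e\in(0,B_e)$ and put $\tilde\psi_e:=\min\{1,x_e/b_e\}$. For the other senders put $\tilde\psi_j:=\psi_j$, as in Example 1. Let $\eta_k:=(1-\tilde\psi_k)/n$. For $j\notin J_H$, define $\tilde f_j^{\rm out}:=C_j\tilde\psi_j$ if $j$ is an exit link, and otherwise
$$\tilde f_{j\to k}:=\tilde\psi_j\big[(1-\eta_{\mathcal E_j^+})z_{jk}+c_j\eta_k\big].$$
These are local rules, and $\tilde\psi_jz_j\le\tilde f_j^{\rm out}\le\tilde\psi_jc_j$. They satisfy (B2) for $k\in H$. They satisfy (B1) for $j\in H$, because $H\setminus J_H=\partial_S^+$.

For $e\notin H$, take a Lipschitz cutoff $\chi_e$ with values in $[0,1]$, equal to $1$ on $[0,b_e]$ and to $0$ near $B_e$. Each sender $j\notin J_H$ uses the convex combination of $\tilde f$ and the rule of Example 1 that gives weight $\prod_{e\in\mathcal E_j\setminus H}\chi_e(x_e)$ to $\tilde f$. Senders in $J_H$ use Example 1. This is a distributed routing policy.

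The set $Q:=\{\rho\in\mathcal R:\rho_e\le b_e\text{ for }e\notin H\}$ is forward invariant. Indeed, at a point of $Q$ with $\rho_e=b_e$, link $e$ receives at most $z_e$ and sends at least $z_e$. Hence $\mathcal B(x)\subseteq H$ on $\Omega(\mathbf 0)$.

On the closure of $Q$, each sender uses either $\tilde f$ or the strict rule of Example 1. We have $\tilde\psi_j<1$ for uncongested $j\in H$. We also have $\eta_k>0$ if $k\in H$ is uncongested or if $x_k=0$. So Lemma 6 applies with $H^\circ=H$ and gives the reverse inclusion. ∎

### F. Proof of Proposition 3

Let $j$ be the sender. By continuity, the violation occurs at a point where exactly one link $h\in\mathcal E_j$ is congested and all other entries are positive. Here $h=j$ for (B1), and $h\in\mathcal E_j^+$ for (B2). So there are $\delta>0$ and a box
$$Q=[a_h,B_h)\times\prod_{i\in\mathcal E_j\setminus\{h\}}[a_i,b_i],\qquad 0<a_i<b_i<B_i,$$
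on which $f_j^{\rm out}\le C_j-2\delta$ or $f_{j\to h}\ge2\delta$, respectively.

Let all links of $\mathcal E_j^+$ end at a destination. Give each $k\in\mathcal E_j^+\setminus\{h\}$ capacity $2c_j$, with outflow $0$ on $[0,a_k]$, outflow $2c_j$ on $[b_k,B_k]$, and linear interpolation in between. Then $\rho_k$ cannot leave $[a_k,b_k]$. If $h\ne j$, give $h$ capacity $\delta$ and the rule of Example 1. Complete the network as follows.

- If $h=j$, make $\sigma_j$ an origin with inflow $C_j-\delta$ and no other outgoing link.
- If $j$ is an entry link, add nothing. In this case $\mathcal E_j^+$ contains a link other than $h$, because the corner is excluded from $\mathcal R_j^\bullet$.
- If $j\in\mathcal E$ and $h\ne j$, make $\sigma_j$ an origin with inflow $C_j$. Add a link $j'$ from $\sigma_j$ to the destination, with infinite buffer, capacity $2C_j$, and outflow $2C_j\min\{1,\rho_{j'}\}$. Modify the entry rule of Example 1 on a compact subset of $[0,B_j)\times[0,\infty)$ so that, when $\rho_{j'}\le1$, it sends everything to $j$ at $\rho_j=a_j$ and nothing to $j$ at $\rho_j=b_j$. Then $(\rho_j,\rho_{j'})$ cannot leave $[a_j,b_j]\times[0,1]$.

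In each case, every cut has an outgoing link whose capacity exceeds the inflow of the cut. Hence $\Delta<0$. Moreover, $\dot\rho_h\ge\delta$ on $Q$, and $Q$ is forward invariant (with the extra factor $[0,1]$ in the last case). ∎

### G. Proof of Proposition 4

We use three known facts.

1. Under a monotone policy, the solution maps $\Phi^t$ preserve the componentwise order and are $l_1$-nonexpansive [1, Sec. III and Lemma 2].
2. A nonexpansive surjection of a compact metric space onto itself is an isometry [12, Sec. 1.6].
3. If $T$ is an $l_1$-nonexpansive self-map of a compact subset of $\mathbb R^m$, then for each point $z$ there is $p\ge1$ such that $T^{ip}z$ converges as $i\to\infty$ [11].

If an overflow cut exists, convergence follows from Theorem 1(ii) and the boundedness of $\phi$. Otherwise $\Phi^t$ is defined for all $t\ge0$. It extends continuously to the closure of $\mathcal R$ in $\mathbb R^{\mathcal E}$, keeping both properties in fact 1, and $\|\Phi^tx-\Phi^sx\|_1\le L|t-s|$ for a constant $L$.

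As in [1], $\Phi^t\mathbf 0$ is nondecreasing in $t$. Let $I$ be the set of its unbounded entries. Since $\|\rho(t)-\Phi^t\mathbf 0\|_1\le\|\rho^\circ\|_1$, the entries of $\rho(t)$ in $I$ tend to infinity, and the others form a bounded vector $y(t)$. Let $Y$ be its compact set of limit points. We must show that $Y$ is a singleton.

Let $\Psi^tz$ be the limit, as $r\to\infty$, of the entries outside $I$ of $\Phi^t(r\mathbf 1,z)$, where $r\mathbf 1$ fills the entries in $I$. The limit exists because these entries are nondecreasing in $r$ and within $Lt$ of $z$. The map $\Psi^t$ is nonexpansive and depends continuously on $t$. Order preservation gives
$$y(s+t)\le\Psi^ty(s).\tag{8}$$

If $y(t_i)\to z$ with $t_i\to\infty$, then $y(t_i+t)\to\Psi^tz$. To see this, replace $y(t_i)$ by $z$ using nonexpansiveness, and bound the entries of $\rho(t_i)$ in $I$ between their minimum and maximum. It follows that the maps $\Psi^t$ form a semigroup on $Y$. Taking a limit point of $y(t_i-t)$ shows that each is onto $Y$, hence an isometry by fact 2.

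For an isometry $T$, the distance $\|T^{(i+1)p}z-T^{ip}z\|_1$ does not depend on $i$. By fact 3, every $z\in Y$ is therefore periodic under both $\Psi^1$ and $\Psi^{\sqrt2}$. The set $\{t\ge0:\Psi^tz=z\}$ is closed, is stable under sums and nonnegative differences, and contains two incommensurable numbers. So it equals $[0,\infty)$.

Now let $y(t_i)\to z\in Y$. By (8) and $\Psi^tz=z$,
$$y(t_i+t)\le z+\|y(t_i)-z\|_1\mathbf 1\qquad\text{for all }t\ge0.$$
Thus $z'\le z$ for every $z'\in Y$. Since $z$ was arbitrary, $Y$ is a singleton. If $\Delta<0$, the limit lies in $\mathcal K\subset\mathcal R$, so it is an equilibrium. ∎

### H. Proof of Proposition 5

Lemma 1 now gives $\dot\rho_H=g_t(H)+\hat s_H(t)$. Here $g_t$ is $g$ with each $c_j$ replaced by $\alpha_j(t)c_j$. The function $\hat s_H\ge0$ is (3) with the terms of sender $j$ evaluated at $\hat\rho^j(t)$ and multiplied by $\alpha_j(t)$.

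Fix $0<\varepsilon\le\gamma/6$ and $a>0$. Choose $T$ such that the average of each $g_t(H)$ over any interval of length $T$ is within $\varepsilon$ of $g(H)$. Since velocities and measurement errors are bounded, there is $M$ such that
$$|\hat\rho_k^j(s)-\rho_k(t+T)|\le M\qquad\text{whenever }t\le s\le t+T.$$
Put $\varepsilon':=\varepsilon/\sum_j\sup\alpha_j$. Apply Lemma 4 with $q(p):=q_{\varepsilon'}(p+M)+M$, and define $V$ and $W$ by (5).

Let $H$ attain $V(t+T)$. For $s\in[t,t+T]$ and each sender $j$, complete $\hat\rho^j(s)$ to a vector in $\mathcal R$ using the remaining entries of $\rho(t+T)$. For some $p$, the set $H$ is $(p+M,q_{\varepsilon'}(p+M))$-separated at this vector. By Lemma 3, sender $j$ contributes at most $\varepsilon'\sup\alpha_j$ to $\hat s_H(s)$. So $\hat s_H\le\varepsilon$ on $[t,t+T]$, and
$$V(t+T)\le V(t)+T(g(H)+2\varepsilon).$$
Following a set that attains $W(t)$, we also get
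$$W(t+T)\ge W(t)+T(\Delta^+-\varepsilon).$$
If $V(t+T)>W(t+T)$, then $H\notin\mathcal H$. Hence
$$(V-W)(t+T)\le\big((V-W)(t)-\gamma T/2\big)^+.$$
Since $V-W$ is bounded on $[0,T]$, it vanishes for all large $t$. Both conclusions now follow as in the proof of Theorem 1(iii). ∎

## VI. Conclusion

In a single-commodity dynamical flow network, throughput optimality depends only on how the local rules treat congested links. The cuts of maximal excess inflow describe exactly which congested sets can occur. Strictness selects the largest of these sets, and monotonicity ensures convergence.

Two questions remain. We have determined the total growth rate in overload, but not how it is shared among the links of $H_*$. Our argument also relies on cuts characterizing feasibility, so the multi-commodity case will need a different Lyapunov function.

## References

[1] G. Como, E. Lovisari, and K. Savla, "Throughput optimality and overload behavior of dynamical flow networks under monotone distributed routing," *IEEE Trans. Control Netw. Syst.*, vol. 2, 2015. Numbering refers to arXiv:1308.1993.

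[2] E. Lovisari, G. Como, and K. Savla, "Stability of monotone dynamical flow networks," in *Proc. IEEE Conf. Decision and Control*, 2014.

[3] G. Como, "On resilient control of dynamical flow networks," *Annual Reviews in Control*, vol. 43, 2017.

[4] L. Massai, G. Como, and F. Fagnani, "Stability and phase transitions of dynamical flow networks with finite capacities," arXiv:1912.01906.

[5] X. Wu, D. Wu, and E. Modiano, "An ordinary differential equation framework for stability analysis of networks with finite buffers," arXiv:2411.03780.

[6] L. Tassiulas and A. Ephremides, "Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks," *IEEE Trans. Autom. Control*, vol. 37, 1992.

[7] L. Georgiadis and L. Tassiulas, "Optimal overload response in sensor networks," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[8] M. Naghshvar, H. Zhuang, and T. Javidi, "A general class of throughput optimal routing policies in multi-hop wireless networks," arXiv:0908.1273.

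[9] E. Anshelevich, D. Kempe, and J. Kleinberg, "Stability of load balancing algorithms in dynamic adversarial systems," *SIAM J. Comput.*, vol. 37, 2008.

[10] B. Awerbuch, P. Berenbrink, A. Brinkmann, and C. Scheideler, "Simple routing strategies for adversarial systems," in *Proc. IEEE Symp. Foundations of Computer Science*, 2001.

[11] M. A. Akcoglu and U. Krengel, "Nonlinear models of diffusion on a finite space," *Probab. Theory Related Fields*, vol. 76, 1987.

[12] D. Burago, Y. Burago, and S. Ivanov, *A Course in Metric Geometry*. American Mathematical Society, 2001.
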